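\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A short proof of weighted pointwise estimates \\
and global existence for Nakao's problem in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give short proofs of two theorems of Georgiev and Kita: a weighted pointwise estimate for the Duhamel term of the damped wave equation in \(\R^3\), and small-data global existence for Nakao's problem.
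The damped estimate is deduced from the triangle inequality for the parabolic weight \(\la t+|x|^2\ra\), and the corresponding estimate for the wave equation from Newton's theorem on radial potentials.
Neither argument divides the domain of integration into regions.
All the required linear estimates are proved from the representation formulas, including the endpoint of full parabolic decay.
The same estimates yield global existence in the sharp range of exponents found later by the same authors.
\end{abstract}

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{eq:Nakao}
\left\{
\begin{aligned}
&\partial_t^2 u-\Delta u+\partial_t u=|v|^p, && t>0,\quad x\in\R^3,\\
&\partial_t^2 v-\Delta v=|u|^q, && t>0,\quad x\in\R^3,\\
&(u,\partial_tu,v,\partial_tv)(0,x)=(u_0,u_1,v_0,v_1)(x),
\end{aligned}
\right.
\end{equation}
with \(p,q>1\).
\emph{Nakao's problem} asks for which \((p,q)\) small data produce global solutions.

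The two equations behave differently for large times.
Damped waves spread like heat, over distances \(|x|\sim t^{1/2}\) \cite{Nishihara}, while free waves stay near the cone \(|x|=t\).
Accordingly, the scalar damped equation has the Fujita exponent as its threshold \cite{Fujita,Todorova-Yordanov,Zhang}, and the scalar undamped equation has the threshold \(1+\sqrt2\) found by John \cite{John}.
Systems of two equations of the same type also have critical curves of these two kinds; see \cite{Escobedo-Herrero,Sun-Wang} and \cite{DelSanto-Georgiev-Mitidieri}.
In \eqref{eq:Nakao}, each equation is driven by a source with the geometry of the other.

Blow-up for \eqref{eq:Nakao} was studied in \cite{Wakasugi,Chen-Reissig,Kita-Kusaba}.
Georgiev and Kita \cite{GK1} constructed global solutions in weighted \(L^\infty\) spaces, and Chen \cite{Chen} constructed Sobolev solutions in a smaller range of exponents, treating dimension two as well.
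In a second paper \cite{GK2}, Georgiev and Kita showed that the condition
\begin{equation}\label{eq:sharp}
\frac{p+1}{pq-1}<\min\left\{\frac p2,\frac32\right\}
\end{equation}
is sufficient for small-data global existence, and that suitable small positive data blow up when it fails.

Both \cite{GK1} and \cite{GK2} rest on a Duhamel estimate for the damped wave equation, Theorem \ref{thm:duhamel} below.
Its proof in \cite{GK1} distinguishes four zones for the kernel and two regions for the point \((t,x)\), each with further subdivisions.
The paper \cite{GK2} quotes this estimate.
It replaces the long analysis of the undamped Duhamel term in \cite{GK1} by a sharper estimate, proved in three cases.
Both papers quote the estimate for the homogeneous damped equation from earlier work.

Our purpose is to show that these decompositions can be avoided.
In each Duhamel integral, one pointwise inequality removes the dependence of the parabolic weight on the time variable of integration, and what remains is an elementary integral over \(\R^3\).
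Apart from the classical representation formulas, we quote only a differentiation rule and the asymptotics of the modified Bessel functions.

\subsection{Notation and main results}

We keep the function spaces of \cite{GK1}.
Let \(\la\xi\ra:=1+|\xi|\), and introduce the weights
\begin{equation*}
w(t,x):=\la t+|x|^2\ra,\qquad w_\pm(t,x):=\la t\pm|x|\ra\qquad(t\ge0,\ x\in\R^3).
\end{equation*}
When no argument is shown, they are evaluated at \((t,x)\).
We write \(f\lesssim g\) if \(f\le Cg\) with \(C\) depending only on the exponents involved.
The norm of \(L^\infty((0,\infty)\times\R^3)\) is \(\|\cdot\|_\infty\), and \(\|f\|_{\infty,\kappa}:=\|\la\cdot\ra^\kappa f\|_{L^\infty(\R^3)}\).
The data spaces \(Y_1^\alpha,Y_2^{\theta,\beta}\subset W^{1,\infty}(\R^3)\times L^\infty(\R^3)\) and the solution spaces \(X_1^\alpha,X_2^{\theta,\beta}\) are defined by finiteness of
\begin{align*}
\|(\varphi,\psi)\|_{Y_1^\alpha}&:=\|\varphi\|_{\infty,2\alpha}+\|\nabla\varphi\|_{\infty,2\alpha}+\|\psi\|_{\infty,2\alpha},\\
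\|(\varphi,\psi)\|_{Y_2^{\theta,\beta}}&:=\|\varphi\|_{\infty,\theta+\beta}+\|\nabla\varphi\|_{\infty,\theta+\beta+1}+\|\psi\|_{\infty,\theta+\beta+1},\\
\|F\|_{X_1^\alpha}&:=\|w^\alpha F\|_\infty,\qquad
\|F\|_{X_2^{\theta,\beta}}:=\|w_+^\theta w_-^\beta F\|_\infty.
\end{align*}
With the damped and undamped propagators \(D(t)\) and \(W(t)\) of Section \ref{sec:prelim}, put
\begin{align*}
K_D[u_0,u_1]&:=D(t)(u_0+u_1)+\partial_tD(t)u_0,& L_D[F]&:=\int_0^tD(t-\tau)F(\tau)\rmd\tau,\\
K_W[v_0,v_1]&:=W(t)v_1+\partial_tW(t)v_0,& L_W[F]&:=\int_0^tW(t-\tau)F(\tau)\rmd\tau.
\end{align*}
By a global mild solution of \eqref{eq:Nakao} we mean a pair of bounded functions such that, almost everywhere,
\begin{equation}\label{eq:mild}
u=K_D[u_0,u_1]+L_D[|v|^p],\qquad v=K_W[v_0,v_1]+L_W[|u|^q].
\end{equation}

The first result is \cite[Theorem 1.1]{GK1}.

\begin{theorem}\label{thm:duhamel}
If \(0<\alpha\le3/2\), \(A>\alpha\) and \(\gamma>1\), then
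\begin{equation*}
\|L_D[F]\|_{X_1^\alpha}\lesssim\|w^Aw_-^\gamma F\|_\infty.
\end{equation*}
\end{theorem}

The second result is the global existence theorem.

\begin{theorem}\label{thm:global}
Suppose that \(p,q>1\), \(0<\alpha\le3/2\), \(0<\theta\le1\), \(\beta>0\) and
\begin{equation}\label{eq:cond}
\theta p>2\alpha,\qquad \beta p>1,\qquad \alpha q>\max\left\{\frac32,\ 1+\theta+\beta\right\}.
\end{equation}
Put \(\alpha_0=\alpha\) if \(\alpha<3/2\), and take any \(\alpha_0>3/2\) if \(\alpha=3/2\).
There is \(\varepsilon_0>0\) such that, whenever
\begin{equation*}
\mathcal N_0:=\|(u_0,u_1)\|_{Y_1^{\alpha_0}}+\|(v_0,v_1)\|_{Y_2^{\theta,\beta}}\le\varepsilon_0,
\end{equation*}
problem \eqref{eq:Nakao} has exactly one global mild solution, and this solution satisfies
\begin{equation*}
\|u\|_{X_1^\alpha}+\|v\|_{X_2^{\theta,\beta}}\lesssim\mathcal N_0.
\end{equation*}
\end{theorem}

In \cite[Theorem 1.2]{GK1}, one assumes in addition that \(\beta<\theta\), and the third condition in \eqref{eq:cond} is replaced by \(\alpha q>1+\beta+(1+\theta)/2\).
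This lower bound exceeds \(3/2\), and it is at least \(1+\theta+\beta\) because \(\theta\le1\).
Thus Theorem \ref{thm:global} contains that theorem, and hence its special cases \cite[Corollaries 1.3--1.5]{GK1}.
Changing the weight for \(v\) in the proof, we also recover \cite[Theorem 1.1]{GK2}.

\begin{corollary}\label{cor:sharp}
Suppose that \(p,q>1\), \(\alpha,\beta>0\) and
\begin{equation}\label{eq:cond2}
\alpha<\min\left\{\frac p2,\frac32\right\},\qquad \frac{\alpha+1}p-\frac12<\beta<\alpha q-\frac32.
\end{equation}
Then the conclusion of Theorem \ref{thm:global} holds with \(\theta=1\) and \(\alpha_0=\alpha\), and with \(\|w^{1/2}w_-^\beta v\|_\infty\) in place of \(\|v\|_{X_2^{\theta,\beta}}\).
Such \(\alpha,\beta\) exist whenever \eqref{eq:sharp} holds.
\end{corollary}

\begin{remark}
Our contribution is the proof; no new pair \((p,q)\) is obtained.
From \cite{GK1} we take the splitting of \(L_D\) and the observation that \(\gamma>1\) makes the cone weight integrable in time.
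The statement of Proposition \ref{prop:wave-duhamel} is \cite[Proposition 2.5]{GK2}, and \eqref{eq:key-wave} is a three-dimensional relative of the inequality used in \cite[Lemma 2.3]{GK2}.
The choice of weights in Corollary \ref{cor:sharp} and the uniqueness argument also come from \cite{GK2}.
Majorizing by radial functions is classical; see \cite{John,Asakura,Szpak}.
The homogeneous estimates, Propositions \ref{prop:wave-hom} and \ref{prop:damped-hom}, are essentially known \cite{Asakura,Narazaki-Nishihara,GK0,GK1}, and we prove them for completeness.
Comparing the two weights in a convolution with the larger of them is a standard device, related to Peetre's inequality.
\end{remark}

Section \ref{sec:prelim} contains the representation formulas and the estimates for the wave equation.
Section \ref{sec:linear} treats the damped wave equation and proves Theorem \ref{thm:duhamel}.
Theorem \ref{thm:global} and Corollary \ref{cor:sharp} are proved in Section \ref{sec:global}.

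\section{Preliminaries}\label{sec:prelim}

Kirchhoff's formula \(W(t)f(x)=\frac t{4\pi}\int_{\mathbb S^2}f(x+t\omega)\rmd\omega\) gives
\begin{align}
K_W[v_0,v_1](t,x)&=\frac1{4\pi}\int_{\mathbb S^2}(v_0+t\omega\cdot\nabla v_0+tv_1)(x+t\omega)\rmd\omega,\label{eq:KW}\\
L_W[F](t,x)&=\frac1{4\pi}\int_{|x-z|<t}\frac{F(t-|x-z|,z)}{|x-z|}\rmd z.\label{eq:LW}
\end{align}
The damped propagator is (see \cite{Nishihara})
\begin{equation}\label{eq:D}
D(t)f(x)=e^{-t/2}W(t)f(x)+\int_{|x-z|<t}k(t,x-z)f(z)\rmd z,
\end{equation}
where, with \(I_\nu\) the modified Bessel function of the first kind,
\begin{equation*}
k(t,y):=\frac{e^{-t/2}}{8\pi}\,\frac{I_1(\sigma/2)}{\sigma},\qquad\sigma:=\sqrt{t^2-|y|^2}.
\end{equation*}
By the power series of \(I_1\), the kernel \(k\) is smooth up to \(|y|=t\), where it equals \(e^{-t/2}/(32\pi)\).
Changing the data or the source on a null set changes these expressions only on a null set of \((t,x)\), by Fubini's theorem.
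We may therefore assume that \(L^\infty\) bounds hold everywhere.

Throughout, \(r:=|x|\).
Each coordinate of a uniformly distributed point of \(\mathbb S^2\) is uniformly distributed on \([-1,1]\).
Hence, for measurable \(h\ge0\) and \(\rho\ge0\),
\begin{equation}\label{eq:mean}
\frac1{4\pi}\int_{\mathbb S^2}h(|x+\rho\omega|^2)\rmd\omega=\int_0^1h\bigl((1-s)(r-\rho)^2+s(r+\rho)^2\bigr)\rmd s.
\end{equation}
For \(h(\eta)=\eta^{-1/2}\) the right-hand side equals \(1/\max\{r,\rho\}\), which is Newton's theorem.

The weights satisfy
\begin{equation}\label{eq:weights}
1\le w_-\le w_+\le2w,\qquad w\le w_+^2,\qquad w\le2(w_-+r^2),\qquad w_+\le4(ww_-)^{1/2}.
\end{equation}
The first three statements follow from \(r\le1+r^2\) and \(t\le|t-r|+r\).
The last follows from \(w_+\le w_-+2r\), since \(w_-^2\le2ww_-\) and \(r^2\le w\).

\subsection{Auxiliary weighted \(L^\infty\) estimates}

\begin{proposition}\label{prop:wave-hom}
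If \(0<\theta\le1\) and \(\beta>0\), then \(\|K_W[v_0,v_1]\|_{X_2^{\theta,\beta}}\lesssim\|(v_0,v_1)\|_{Y_2^{\theta,\beta}}\).
\end{proposition}

\begin{proof}
Normalize the data to have norm \(1\), and let \(z=x+t\omega\).
Since \(t\le w_+\) and \(\la z\ra\le w_+\), the integrand in \eqref{eq:KW} is at most
\begin{equation*}
\la z\ra^{-\theta-\beta}+t\la z\ra^{-1-\theta-\beta}\le2w_+^{2-\theta}(1+|z|^2)^{-1-\beta/2}
\end{equation*}
in absolute value.
For \(0\le s\le1\),
\begin{equation*}
1+(1-s)(r-t)^2+s(r+t)^2\ge\tfrac12\bigl((1-s)w_-^2+sw_+^2\bigr)\ge\tfrac14(w_-^2+sw_+^2).
\end{equation*}
Therefore \eqref{eq:mean} gives
\begin{equation*}
|K_W[v_0,v_1]|\lesssim w_+^{2-\theta}\int_0^\infty(w_-^2+sw_+^2)^{-1-\beta/2}\rmd s=\frac2\beta\,w_+^{-\theta}w_-^{-\beta}.\qedhere
\end{equation*}
\end{proof}

\begin{proposition}\label{prop:wave-duhamel}
If \(\kappa>3/2\), then \(\|w^{1/2}w_-^{\kappa-3/2}L_W[F]\|_\infty\lesssim\|w^\kappa F\|_\infty\).
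\end{proposition}

\begin{proof}
Let \(|F|\le w^{-\kappa}\), fix \((t,x)\), and put \(a:=w_-(t,x)\).
If \(\tau=t-|x-z|\ge0\), then \(|t-r|\le\tau+|z|\), so that
\begin{equation}\label{eq:key-wave}
a+|z|^2\le1+\tau+|z|+|z|^2\le2w(\tau,z).
\end{equation}
Insert this in \eqref{eq:LW}, and use Newton's theorem on the spheres \(|z|=\sqrt a\,s\):
\begin{equation*}
|L_W[F](t,x)|\le\frac{2^\kappa}{4\pi}\int_{\R^3}\frac{(a+|z|^2)^{-\kappa}}{|x-z|}\rmd z
=2^\kappa a^{3/2-\kappa}\int_0^\infty\frac{s^2(1+s^2)^{-\kappa}}{\max\{r,\sqrt a\,s\}}\rmd s.
\end{equation*}
Since \(\kappa>3/2\), the last integral is \(\lesssim\min\{r^{-1},a^{-1/2}\}\), and this minimum is at most \(2w^{-1/2}\) by \eqref{eq:weights}.
\end{proof}

\section{Linear estimates}\label{sec:linear}

We turn to the damped wave equation.
For \(0\le\tau\le t\) and \(x,z\in\R^3\), the inequality \(|x|^2\le2|x-z|^2+2|z|^2\) gives the parabolic triangle inequality
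\begin{equation}\label{eq:triangle}
w(t,x)\le4\max\{w(t-\tau,x-z),\,w(\tau,z)\}.
\end{equation}
Bounding the maximum by the product, we obtain in particular
\begin{equation}\label{eq:on-cone}
w(\tau,z)^{-1}\le4\la t-\tau\ra^2w(t,x)^{-1}\qquad\text{if }|x-z|=t-\tau.
\end{equation}
We also need two standard facts \cite[\S\S10.29--10.30]{NIST}: for \(s>0\) and \(\nu=1,2\),
\begin{equation}\label{eq:Bessel}
\bigl(s^{-1}I_1(s)\bigr)'=s^{-1}I_2(s),\qquad 0\le s^{-\nu}I_\nu(s)\lesssim\la s\ra^{-\nu-1/2}e^s.
\end{equation}

\begin{lemma}\label{lem:kernel}
For \(|y|<t\),
\begin{equation*}
|k(t,y)|+|\partial_tk(t,y)|\lesssim\la t\ra^{1/2}w(t,y)^{-2}\le w(t,y)^{-3/2}.
\end{equation*}
Moreover, \(\int_{\R^3}\la t\ra^{1/2}w(t,y)^{-2}\rmd y\) is finite and independent of \(t\).
\end{lemma}

\begin{proof}
Put \(d:=t-\sigma\ge0\).
Then \(t=d+\sigma\) and \(|y|^2=d^2+2d\sigma\), whence
\begin{equation*}
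t\le\la d\ra\la\sigma\ra,\qquad w(t,y)\le\la d\ra^2\la\sigma\ra.
\end{equation*}
By \eqref{eq:Bessel}, we have \(\partial_tk=-\frac12k+\frac{t}{16\pi}e^{-t/2}\sigma^{-2}I_2(\sigma/2)\), and so
\begin{equation*}
|k|+|\partial_tk|\lesssim e^{-d/2}\bigl(\la\sigma\ra^{-3/2}+t\la\sigma\ra^{-5/2}\bigr)\lesssim e^{-d/2}\la d\ra\la\sigma\ra^{-3/2}.
\end{equation*}
Thus \(w(t,y)^2(|k|+|\partial_tk|)\lesssim e^{-d/2}\la d\ra^5\la\sigma\ra^{1/2}\lesssim\la t\ra^{1/2}\).
The last assertion follows by scaling \(y\) by \(\la t\ra^{1/2}\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:duhamel}]
Let \(|F|\le w^{-A}w_-^{-\gamma}\); in particular, \(|F|\le w^{-\alpha}\).
By \eqref{eq:on-cone}, the first term of \eqref{eq:D} contributes to \(|L_D[F](t,x)|\) at most
\begin{equation*}
4^\alpha w(t,x)^{-\alpha}\int_0^\infty s\la s\ra^{2\alpha}e^{-s/2}\rmd s\lesssim w(t,x)^{-\alpha}.
\end{equation*}

For the second term, write \(w_1:=w(t-\tau,x-z)\), \(w_2:=w(\tau,z)\) and \(\mu:=3/2+A-\alpha\).
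Both \(3/2\) and \(A\) are at least \(\alpha\).
Hence, whichever of \(w_1,w_2\) is larger,
\begin{equation}\label{eq:key-damped}
\begin{aligned}
w_1^{-3/2}w_2^{-A}&\le\max\{w_1,w_2\}^{-\alpha}\min\{w_1,w_2\}^{-\mu}\\
&\le4^\alpha w(t,x)^{-\alpha}\bigl\{(1+|x-z|^2)^{-\mu}+(1+|z|^2)^{-\mu}\bigr\},
\end{aligned}
\end{equation}
where the second step uses \eqref{eq:triangle}.
The last expression does not depend on \(\tau\).
By Lemma \ref{lem:kernel}, the second term of \eqref{eq:D} therefore contributes at most a constant times
\begin{equation*}
w(t,x)^{-\alpha}\int_{\R^3}\bigl\{(1+|x-z|^2)^{-\mu}+(1+|z|^2)^{-\mu}\bigr\}\int_\R\la\tau-|z|\ra^{-\gamma}\rmd\tau\rmd z.
\end{equation*}
The inner integral equals \(2/(\gamma-1)\).
Since \(\mu>3/2\), the outer integral is then finite, and it does not depend on \(x\).
\end{proof}

The homogeneous solution is estimated with the same tools.

\begin{proposition}\label{prop:damped-hom}
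If \(0<\alpha=\alpha_0<3/2\), or if \(\alpha=3/2<\alpha_0\), then
\begin{equation*}
\|K_D[u_0,u_1]\|_{X_1^\alpha}\lesssim\|(u_0,u_1)\|_{Y_1^{\alpha_0}}.
\end{equation*}
\end{proposition}

\begin{proof}
Normalize the data to have norm \(1\), so that \((|u_0|+|\nabla u_0|+|u_1|)(z)\le w(0,z)^{-\alpha_0}\).
Fix \((t,x)\) and put \(R:=w(t,x)\).
Differentiating \eqref{eq:D}, we find
\begin{align*}
K_D[u_0,u_1]={}&e^{-t/2}\Bigl\{K_W[u_0,u_1]+\Bigl(\frac12+\frac t8\Bigr)W(t)u_0\Bigr\}\\
&+\int_{|x-z|<t}\bigl\{k(t,x-z)(u_0+u_1)(z)+\partial_tk(t,x-z)u_0(z)\bigr\}\rmd z.
\end{align*}
By \eqref{eq:KW} and \eqref{eq:on-cone} with \(\tau=0\), the first line is \(\lesssim e^{-t/2}\la t\ra^{2+2\alpha}R^{-\alpha}\lesssim R^{-\alpha}\) in absolute value.
In the integral, the set where \(w(0,z)\ge R/4\) contributes \(\lesssim R^{-\alpha}\), because the kernels are bounded in \(L^1\) by Lemma \ref{lem:kernel}.
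Elsewhere \(|z|^2<R\), and \(w(t,x-z)\ge R/4\) by \eqref{eq:triangle}.
By the same lemma, this part is
\begin{equation*}
\lesssim R^{-3/2}\int_{|z|^2<R}(1+|z|^2)^{-\alpha_0}\rmd z\lesssim R^{-\alpha}.\qedhere
\end{equation*}
\end{proof}

\section{Global existence for Nakao's problem}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let \(m:=w_+^\theta w_-^\beta\), \(A:=\theta p/2\) and \(\gamma:=\beta p\).
By \eqref{eq:cond}, we have \(A>\alpha\), \(\gamma>1\) and \(\alpha q>3/2\).
The weight \(m\) has the following three properties:
\begin{equation}\label{eq:m}
\|mK_W[v_0,v_1]\|_\infty\lesssim\mathcal N_0,\qquad w^Aw_-^\gamma\lesssim m^p,\qquad m\lesssim w^{1/2}w_-^{\alpha q-3/2}.
\end{equation}
The first is Proposition \ref{prop:wave-hom}, and the second follows from \(w\le w_+^2\).
For the third, \eqref{eq:weights} and \(\theta\le1\) give \(m\le w_+w_-^{\theta+\beta-1}\le4w^{1/2}w_-^{\theta+\beta-1/2}\), and \(\theta+\beta-1/2\le\alpha q-3/2\) by \eqref{eq:cond}.

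In view of \eqref{eq:m}, Theorem \ref{thm:duhamel} and Proposition \ref{prop:wave-duhamel} with \(\kappa=\alpha q\) yield
\begin{equation}\label{eq:linear}
\|w^\alpha L_D[F]\|_\infty\lesssim\|m^pF\|_\infty,\qquad\|mL_W[F]\|_\infty\lesssim\|w^{\alpha q}F\|_\infty.
\end{equation}
Consider the Banach space of pairs \(U=(u,v)\) with finite norm \(\|U\|:=\|w^\alpha u\|_\infty+\|mv\|_\infty\), and let \(\Phi(U)\) be the pair of right-hand sides in \eqref{eq:mild}.
By Proposition \ref{prop:damped-hom} and \eqref{eq:m}, there is a constant \(C_0\) with \(\|\Phi(0)\|\le C_0\mathcal N_0\).
For \(\ell=p,q\), we have \(\bigl||\xi|^\ell-|\eta|^\ell\bigr|\le\ell\max\{|\xi|,|\eta|\}^{\ell-1}|\xi-\eta|\).
Hence \eqref{eq:linear} gives
\begin{equation*}
\|\Phi(U)-\Phi(\tilde U)\|\le C_1(\varrho^{p-1}+\varrho^{q-1})\|U-\tilde U\|\qquad\text{if }\|U\|,\|\tilde U\|\le\varrho.
\end{equation*}
Fix \(\varrho>0\) with \(C_1(\varrho^{p-1}+\varrho^{q-1})\le1/2\), and set \(\varepsilon_0:=\varrho/(2C_0)\).
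If \(\mathcal N_0\le\varepsilon_0\), then \(\|\Phi(U)\|\le C_0\mathcal N_0+\|U\|/2\le\varrho\) on the closed ball of radius \(\varrho\).
So \(\Phi\) is a contraction of this ball into itself.
Its fixed point is a global mild solution with \(\|U\|\le2C_0\mathcal N_0\).

Finally, let \((u,v)\) and \((\tilde u,\tilde v)\) be any two global mild solutions, and put
\begin{equation*}
E(t):=\|(u-\tilde u)(t)\|_{L^\infty(\R^3)}+\|(v-\tilde v)(t)\|_{L^\infty(\R^3)}.
\end{equation*}
By Kirchhoff's formula and Lemma \ref{lem:kernel}, the norms of \(W(t)\) and \(D(t)\) on \(L^\infty(\R^3)\) are \(\lesssim\la t\ra\).
As both solutions are bounded, \eqref{eq:mild} gives \(E(t)\le C\la t\ra\int_0^tE(\tau)\rmd\tau\) for almost every \(t\).
Gronwall's inequality shows that \(E=0\).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
Since \(\alpha q>3/2\) by \eqref{eq:cond2}, the preceding proof applies once \eqref{eq:m} is checked for \(m:=w^{1/2}w_-^\beta\) and some \(A>\alpha\), \(\gamma>1\).
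The first property follows from Proposition \ref{prop:wave-hom} with \(\theta=1\), as \(w^{1/2}\le w_+\).
The third holds because \(\beta<\alpha q-3/2\).
By \eqref{eq:cond2}, we can take \(A\in(\alpha,p/2)\) so close to \(\alpha\) that \(\gamma:=\beta p+p/2-A>1\).
The second property then follows from \(w_-\le2w\).

Now assume \eqref{eq:sharp}, and take \(\alpha\) slightly below \(\min\{p,3\}/2\).
Then \(\alpha(pq-1)>p+1\), which says that \((\alpha+1)/p-1/2<\alpha q-3/2\).
The left-hand side is positive if \(p\le3\), and the right-hand side is positive if \(p>3\), because \(q>1\).
In both cases some \(\beta>0\) satisfies \eqref{eq:cond2}.
\end{proof}

\end{document}
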